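\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\zero}{\mathbf{0}}

\title{Locally Uniformly Stable Equilibria are Collectively Rational:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
So and Ma showed that in any finite game, a mixed Nash equilibrium that is \emph{locally uniformly stable} is \emph{locally strategically Pareto optimal}. Their proof passes through principal minors and the Mor\'e--Rheinboldt theorem on $\mathrm{P}_0$-functions. We give a self-contained proof that fits on one page. Take a smallest coalition that can profit by deviating, and maximize a discounted product of its members' gains. The first-order condition at the maximizer yields an explicit eigenvector that contradicts stability. The argument uses only the extreme value theorem and the continuity of the determinant.

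\vspace{3pt}\noindent{\footnotesize\textbf{Keywords:} learning in games, uniform stability, Pareto optimality, coalitions, Nash product}
\end{abstract}

\section{Introduction}

At a \citet{nash1951} equilibrium, no player gains by moving alone. This leaves open whether several players could gain by moving together, and whether players who learn separately would ever settle there \citep{hart2003}. \citet{soma2025} found that for mixed equilibria the two issues are linked. They introduced \emph{uniform stability}, which asks that the linearized learning dynamics have purely imaginary spectrum however each player preconditions their own gradient. They proved that where this holds around an equilibrium, no nearby joint deviation benefits everyone, up to strategic equivalence.

The hypothesis concerns derivatives, while the conclusion concerns deviations of finite size. In the original proof, the step from one to the other is supplied by a theorem of \citet{more1973}. This note asks:
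\begin{center}
\begin{minipage}{0.8\textwidth}
\centering\itshape
Given a deviation that benefits all the players, can we point directly to a place where uniform stability fails?
\end{minipage}
\end{center}
We can: it fails at the solution of a bargaining problem among some of those players.

\subsection{Main results}

We reprove the main theorem of So and Ma, with no restriction on the number of players, the number of actions, or the payoffs. The terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:stability}.

\begin{theorem}[\citealp{soma2025}, Theorem 1]\label{thm:main}
In an $N$-player normal-form game, every locally uniformly stable mixed Nash equilibrium is locally strategically Pareto optimal.
\end{theorem}

The proof has two steps, given in full in Appendices~\ref{app:lemma} and~\ref{app:theorem}.

\begin{center}
\begin{minipage}{0.95\textwidth}
\textbf{Uniform stability forbids agreement.} If $\bJ$ is uniformly stable, no vector $\bw\neq\zero$ makes an acute angle with $\bJ^\top\bw$ in each of its nonzero blocks (Lemma~\ref{lem:agreement}).

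\medskip
\textbf{A profitable coalition produces agreement.} Such a vector appears in the first-order condition for maximizing a discounted product of the coalition's gains (Theorem~\ref{thm:coalition}).
\end{minipage}
\end{center}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of \citet{soma2025}, which has three stages. It first shows that a game with one variable per player inherits uniform stability, using a change of basis and the continuity of eigenvalues. A second limiting argument shows that the negated Jacobian of this game has nonnegative principal minors. It then invokes Corollary~5.3 of \citet{more1973}: a differentiable map on a rectangle whose Jacobian has this property everywhere is a $\mathrm{P}_0$-function. Our proof needs no auxiliary game, no minors, and no theorem on $\mathrm{P}_0$-functions. We do keep two of So and Ma's devices: confining each player to a segment, and approximating a preconditioner with rank-one blocks by positive-definite ones.

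The theorem of Mor\'e and Rheinboldt descends from \citet{gale1965}, whose argument combines an extremal point, induction over the faces of a rectangle, and a theorem of the alternative for linear inequalities. Our smallest coalition plays the part of their induction. The linear inequalities are not needed here, because the required vector is given by a formula. Lemma~\ref{lem:agreement} is a block version of the sign conditions of \citet{fiedler1962,fiedler1966}. The product of gains comes from \citet{nash1950}, and its logarithm is the usual barrier function of optimization. Playing a first-order condition against a sign condition on the transposed Jacobian is also familiar from merit functions for complementarity problems \citep{facchinei1997}. Our contribution is the choice of objective and coalition that makes these ideas into a direct proof.

Recent papers study other aspects of stability under learning, including its relation to the index of an equilibrium \citep{du2026} and its dependence on the preconditioner \citep{mahesh2026}. So and Ma also prove convergence results for smoothed best responses. Those are independent of Theorem~\ref{thm:main}, and we do not revisit them.

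\section{Preliminaries}\label{sec:prelim}

In a normal-form game, player $n\in[N]$ picks a point $x_n$ of a probability simplex $\Omega_n$ of dimension $d_n$. We use affine coordinates, so that $\Omega_n\subset\RR^{d_n}$. Joint strategies $\bx=(x_1,\ldots,x_N)=(x_n;\bx_{-n})$ lie in $\bO=\Omega_1\times\dotsm\times\Omega_N$, and are called \emph{mixed} when they lie in its interior. Each expected utility $f_n$ is a polynomial that is affine in each block of variables. We write $\nabla_n$ for the gradient in the $n$th block.

\subsection{Equilibria and strategic components}

\begin{definition}[Nash equilibrium]
A point $\bx^*\in\bO$ is a \emph{Nash equilibrium} if $f_n(x_n;\bx^*_{-n})\le f_n(\bx^*)$ for every $n\in[N]$ and $x_n\in\Omega_n$.
\end{definition}

Collective rationality is measured after discarding the part of each utility that its owner cannot influence.

\begin{definition}[Strategic Pareto optimality]
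The \emph{strategic component} of $f_n$ at $\bx^*$ is
\[
\tilde f_n(\bx)=f_n(\bx)-f_n(x_n^*;\bx_{-n}),
\]
so that $\tilde f_n(\bx^*)=0$. The point $\bx^*$ is \emph{locally strategically Pareto optimal} if it has a neighborhood containing no $\bx$ with $\tilde f_n(\bx)>0$ for all $n\in[N]$.
\end{definition}

\subsection{Profitable deviations}

It helps to allow deviations in which only some of the players move.

\begin{definition}[Profitable deviation]
The \emph{coalition} of $\bx\in\bO$ is $S(\bx)=\{n: x_n\ne x_n^*\}$. We call $\bx$ a \emph{profitable deviation} from $\bx^*$ if $S(\bx)$ is nonempty and $\tilde f_n(\bx)>0$ for all $n\in S(\bx)$.
\end{definition}

\section{Uniform stability and agreement}\label{sec:stability}

The \emph{game Jacobian} $\bJ(\bx)$ is the derivative of the map $\bx\mapsto(\nabla_1f_1(\bx),\ldots,\nabla_Nf_N(\bx))$. Its block $J_{mn}(\bx)\in\RR^{d_m\times d_n}$ is the derivative of $\nabla_mf_m$ with respect to $x_n$. Vectors and matrices are always split into blocks of sizes $d_1,\ldots,d_N$.

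\begin{definition}[Uniform stability, \citealp{soma2025}]
A real matrix $\bJ$ is \emph{uniformly stable} if $\mathrm{spec}(\bH^{-1}\bJ)\subset i\RR$ whenever $\bH$ is block diagonal and positive definite. An equilibrium is \emph{locally uniformly stable} if $\bJ(\bx)$ is uniformly stable at every $\bx$ in some neighborhood of it.
\end{definition}

Suppose that $\bw$ and $\bJ^\top\bw$ make an acute angle in every block. Then each player has a preconditioner that carries one vector to the other, and together these create the real eigenvalue $1$. This gives the one consequence of uniform stability that we need, proved in Appendix~\ref{app:lemma}.

\begin{lemma}[No agreement]\label{lem:agreement}
Let $\bJ$ be uniformly stable and let $\bw\ne\zero$. Then there is an $n$ such that
\[
w_n\neq0\qquad\text{and}\qquad w_n^\top(\bJ^\top\bw)_n\le0.
\]
\end{lemma}

\section{The economic meaning of agreement}\label{sec:meaning}

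To see the idea, give each player one variable and put the equilibrium at the origin. Then $\tilde f_n(\bz)=z_ng_n(\bz)$, and $\bJ$ is the Jacobian of $(g_1,\ldots,g_N)$. Suppose that everyone gains at $(1,\ldots,1)$, and that no smaller coalition has a profitable deviation in $[0,1]^N$. The part of the cube where all the $g_n$ are positive then misses every face $\{z_n=0\}$. So at a maximizer of
\[
\sum_n\log g_n(\bz)-\sum_n z_n,
\]
each coordinate is free to decrease, and each partial derivative must be nonnegative. With $w_n=1/g_n(\bz)>0$, this says that every entry of $\bJ(\bz)^\top\bw$ is at least $1$, which Lemma~\ref{lem:agreement} forbids.

The same argument, written out in Appendix~\ref{app:theorem}, proves the following.

\begin{theorem}[No profitable coalition]\label{thm:coalition}
Let $\bx^*$ be a Nash equilibrium of a normal-form game. Let $U=U_1\times\dotsm\times U_N\subset\bO$ be a product of convex sets that contains $\bx^*$. If $\bJ$ is uniformly stable at every point of $U$, then $U$ contains no profitable deviation from $\bx^*$.
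\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$ to be a product of small open balls around $\bx^*$ on which $\bJ$ is uniformly stable. A point of $U$ at which all the $\tilde f_n$ are positive would be a profitable deviation, and Theorem~\ref{thm:coalition} excludes these.
\end{proof}

Theorem~\ref{thm:coalition} also covers proper coalitions and equilibria on the boundary. This extra generality could be extracted from So and Ma's method too; we state it because it is what the argument naturally proves.

\section{Discussion}

The proof shows that a smallest profitable coalition locates a failure of uniform stability between the equilibrium and its deviation. We close with two examples, not needed for the proof, showing that both uses of ``locally'' in Theorem~\ref{thm:main} matter. In each, the players have two actions, $\Omega_n=[-1,1]$, the origin is an equilibrium, and $\tilde f_n=f_n$.

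\begin{example}[Stability at the equilibrium alone is not enough]
Let three players share the utility $x_1x_2x_3$. The matrix $\bJ(\zero)=0$ is uniformly stable, yet everyone gains at $(\varepsilon,\varepsilon,\varepsilon)$ for all $\varepsilon\in(0,1]$.
\end{example}

\begin{example}[The conclusion is only local]
Let four players have the utilities
\begin{align*}
f_1&=x_1(2x_3+x_4), & f_3&=x_3(4x_1x_2-2x_1-x_2),\\
f_2&=x_2(x_3+2x_4), & f_4&=x_4(4x_1x_2-x_1-2x_2).
\end{align*}
Then $\bJ=\left(\begin{smallmatrix}0&P\\-Q&0\end{smallmatrix}\right)$, where $P$ and $Q$ both equal $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ at the origin. Nearby, both have positive entries and positive determinant. For a positive diagonal matrix $\bH^{-1}=\mathrm{diag}(D,E)$, we have
\[
(\bH^{-1}\bJ)^2=-\mathrm{diag}(DPEQ,\,EQDP).
\]
Both $2\times2$ blocks have positive entries and positive determinant, and hence positive real eigenvalues. So the origin is locally uniformly stable. Nevertheless, the utilities at $(1,1,1,1)$ are $(3,3,1,1)$.
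\end{example}

\paragraph{From spectra to trajectories}
The instability that our proof finds need not sit at the equilibrium, so it does not directly describe the trajectories that start there or nearby.

\medskip
\noindent\textbf{Open Question 1.} \emph{Suppose that a mixed equilibrium has profitable deviations arbitrarily close to it. Must it be Lyapunov unstable under $\dot x_n=H_n^{-1}\nabla_nf_n(\bx)$ for some positive-definite $H_1,\ldots,H_N$?}

\begin{thebibliography}{99}

\bibitem[Du(2026)]{du2026}
S.~Du. A note on learnable Nash equilibrium. arXiv:2606.22701, 2026.

\bibitem[Facchinei and Soares(1997)]{facchinei1997}
F.~Facchinei and J.~Soares. A new merit function for nonlinear complementarity problems and a related algorithm. \emph{SIAM Journal on Optimization}, 7:225--247, 1997.

\bibitem[Fiedler and Pt\'ak(1962)]{fiedler1962}
M.~Fiedler and V.~Pt\'ak. On matrices with non-positive off-diagonal elements and positive principal minors. \emph{Czechoslovak Mathematical Journal}, 12:382--400, 1962.

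\bibitem[Fiedler and Pt\'ak(1966)]{fiedler1966}
M.~Fiedler and V.~Pt\'ak. Some generalizations of positive definiteness and monotonicity. \emph{Numerische Mathematik}, 9:163--172, 1966.

\bibitem[Gale and Nikaido(1965)]{gale1965}
D.~Gale and H.~Nikaido. The Jacobian matrix and global univalence of mappings. \emph{Mathematische Annalen}, 159:81--93, 1965.

\bibitem[Hart and Mas-Colell(2003)]{hart2003}
S.~Hart and A.~Mas-Colell. Uncoupled dynamics do not lead to Nash equilibrium. \emph{American Economic Review}, 93:1830--1836, 2003.

\bibitem[Mahesh et~al.(2026)]{mahesh2026}
K.~Mahesh, R.~Zhang, M.~R. Benjamin, and G.~Zardini. Metric-based equilibrium selection in noncooperative differentiable games. arXiv:2610.07307, 2026.

\bibitem[Mor\'e and Rheinboldt(1973)]{more1973}
J.~Mor\'e and W.~Rheinboldt. On P- and S-functions and related classes of $n$-dimensional nonlinear mappings. \emph{Linear Algebra and its Applications}, 6:45--68, 1973.

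\bibitem[Nash(1950)]{nash1950}
J.~Nash. The bargaining problem. \emph{Econometrica}, 18:155--162, 1950.

\bibitem[Nash(1951)]{nash1951}
J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54:286--295, 1951.

\bibitem[So and Ma(2025)]{soma2025}
G.~So and Y.-A. Ma. Learnable mixed Nash equilibria are collectively rational. arXiv:2510.14907, 2025.

\end{thebibliography}

\newpage
\appendix

\section{Proof of Lemma~\ref{lem:agreement}}\label{app:lemma}

\begin{proof}
Let $\bv=\bJ^\top\bw$, and suppose that $w_n^\top v_n>0$ whenever $w_n\ne0$. Define the symmetric positive-semidefinite matrix $\bK=\mathrm{diag}(K_1,\ldots,K_N)$ by
\[
K_n=\frac{w_nw_n^\top}{w_n^\top v_n}\quad\text{if }w_n\ne0,\qquad K_n=0\quad\text{otherwise}.
\]
Then $\bK\bv=\bw$, so $\bv\ne\zero$ and $(\bK\bJ)^\top\bv=\bJ^\top\bw=\bv$. Hence $\det(\bI-\bK\bJ)=0$.

For $\varepsilon>0$, apply uniform stability with $\bH=(\bK+\varepsilon\bI)^{-1}$. Every eigenvalue of $\bI-(\bK+\varepsilon\bI)\bJ$ has real part $1$, so its determinant has modulus at least $1$. Letting $\varepsilon\to0$ gives a contradiction.
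\end{proof}

\section{Proof of Theorem~\ref{thm:coalition}}\label{app:theorem}

\begin{proof}
Translate so that $\bx^*=\zero$. Suppose that $U$ contains a profitable deviation, and choose one, $\bx$, whose coalition $S=S(\bx)$ is as small as possible. For $n\in S$, let
\[
g_n(\bz)=f_n(x_n;\bz_{-n})-f_n(0;\bz_{-n})=x_n^\top\nabla_nf_n(\bz),
\]
where the second equality holds because $f_n$ is affine in its own block. Profitability gives $g_n(\bx)>0$, and the Nash condition gives $g_n(\zero)\le0$.

\paragraph{Maximize the discounted product}
The box $B=\{(t_1x_1,\ldots,t_Nx_N):0\le t_n\le1\}$ lies in $U$. Let $\bz=(t_1x_1,\ldots,t_Nx_N)$ maximize
\[
W(\bz)=e^{-\bx^\top\bz}\prod_{n\in S}g_n(\bz)
\qquad\text{over the compact set}\qquad
C=\{\bz\in B: g_n(\bz)\ge0\text{ for all }n\in S\}.
\]
Since $\bx\in C$ and $W(\bx)>0$, we have $g_n(\bz)>0$ for all $n\in S$. In particular, $\bz\ne\zero$.

\paragraph{Every member still deviates}
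We have $S(\bz)\subset S$, and $\tilde f_n(\bz)=t_ng_n(\bz)>0$ for each $n\in S(\bz)$. Thus $\bz$ is a profitable deviation in $U$. By minimality, $S(\bz)=S$, so $t_n>0$ for all $n\in S$.

\paragraph{Differentiate}
Define $\bw\neq\zero$ by $w_m=x_m/g_m(\bz)$ for $m\in S$ and $w_m=0$ otherwise. Since $\nabla_ng_m=J_{mn}^\top x_m$,
\[
\nabla\log W(\bz)=\bJ(\bz)^\top\bw-\bx.
\]
Fix $n\in S$. Decreasing $t_n$ slightly keeps $\bz$ in $C$, because $t_n>0$ and $g_m(\bz)>0$ for all $m\in S$. This cannot increase $W$, so $x_n^\top\nabla_n\log W(\bz)\ge0$. Dividing by $g_n(\bz)$ gives
\[
w_n^\top\big(\bJ(\bz)^\top\bw\big)_n\;\ge\;\frac{\|x_n\|^2}{g_n(\bz)}\;>\;0\qquad\text{for every }n\in S.
\]
As $\bz\in U$, the matrix $\bJ(\bz)$ is uniformly stable, and this contradicts Lemma~\ref{lem:agreement}.
\end{proof}

\end{document}
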